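\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\height}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Fin}{\mathcal{F}_\infty}
\newcommand{\cyc}{\mathrm{cyc}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
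\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Heights and statistics in $5$-adic Lie extensions]{Heights on Selmer groups and arithmetic statistics in $5$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11G05}
\keywords{Arithmetic statistics, noncommutative Iwasawa theory, Euler characteristics, $p$-adic heights, theta groups}

\begin{document}

\begin{abstract}
Fix a $5$-adic Lie extension and let $E$ range over the elliptic curves defined over $\Q$. We give lower bounds for how often the Selmer group of $E$ over this extension has trivial truncated Euler characteristic. No heuristic for Tate--Shafarevich groups is assumed, and curves of positive rank are included. The main step is to show that cyclotomic heights of $5$-Selmer elements are equidistributed modulo $5$.
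\end{abstract}

\maketitle

\section{Introduction}

Since the work of B.~Mazur \cite{Maz72}, the rational points of an elliptic curve $E$ in an infinite tower of number fields have been studied through the Selmer group at the top of the tower. Suppose that the tower $\Fin/k$ has a $p$-adic Lie group $G$ as its Galois group and that $E$ has good \emph{ordinary} reduction at $p$. A basic invariant of $\Sel_{p^\infty}(E/\Fin)$ is then its \emph{truncated Euler characteristic} $\chi_t(G,E,p)$, see \cite{CSS03, Zer09}. Under standard hypotheses, which include the $\fM_H(G)$-conjecture, it is given up to a $p$-adic unit by
\begin{equation}\label{formula}
\frac{\mathcal{R}_p(E/k)\cdot\#\Sha(E/k)[p^\infty]}{(\#E(k)[p^\infty])^2}\times\prod_{v}c_v(E/k)\prod_{v\mid p}\#\widetilde{E}(\kappa_v)^2\prod_{v\in\fM}|L_v(E,1)|_p .
\end{equation}
Here, $\mathcal{R}_p$ is the normalized $p$-adic regulator, and $\fM$ is the set of primes $v\nmid p$ with infinite inertia group in $G$. The local factors in \eqref{formula} are governed by congruence conditions on $E$. The regulator and the Tate--Shafarevich group are the difficult terms.

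The statistics of this invariant were first investigated by D.~Kundu, A.~Lei and A.~Ray \cite{KLR}. When the tower is fixed and $E$ varies, their main results \cite[Theorems~9.4, 9.8 and 9.10]{KLR} bound the density of the curves \emph{of rank $0$} with non-trivial Euler characteristic. The contribution of $\Sha$ is either kept as an unknown term or estimated by the heuristics of C.~Delaunay \cite{Del07}. The restriction to rank $0$ removes the regulator, and the $\fM_H(G)$-conjecture is assumed.

For $p=5$, one may appeal instead to the theorem of M.~Bhargava and A.~Shankar \cite{BS13} that the $5$-Selmer group has average size $6$. Ray \cite{Ray24} used it to show that the Selmer group over the cyclotomic $\Z_5$-extension vanishes for a positive proportion of curves. Such arguments do not see the regulator. In this article, we determine the distribution of the height modulo $5$ on Selmer elements. This allows us to treat both global terms of \eqref{formula} together.

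Let $p=5$, and let $\cE$ be the set of curves $E_{/\Q}$ with good ordinary reduction at $5$ for which the local factors in \eqref{formula} are units. It has positive density. We prove the following results.
\begin{enumerate}
\item In every large family contained in $\cE$, and for every $c\in\F_5$, the average number of non-zero elements of $\Sel_5(E/\Q)$ of cyclotomic height $c$ is \emph{exactly} $1$ (Theorem~\ref{equidistribution}).
\item Let $\Fin/\Q$ be a false Tate curve extension or an admissible pro-$5$ extension. Then $\chi_t(G,E,5)=1$ for \emph{at least $7/12$} of the curves in $\cE$ (Theorem~\ref{main}). This is unconditional.
\item Let $\Fin$ be an admissible pro-$5$ extension of an imaginary quadratic field $k$, for instance the $\Z_5^2$-extension. Then $\chi_t(G,E,5)=1$ for \emph{at least $1/4$} of the curves in $\cE$ with either given root number over $k$ (Theorem~\ref{main}). This is also unconditional. For root number $-1$, it determines the growth of Selmer coranks in all $\Z_5$-extensions of $k$ (Corollary~\ref{growth}). The answer agrees with Mazur's growth number conjecture, for which see \cite{GHKL}.
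\item For the extension $\Q(E_0[5^\infty])/\Q$ attached to a non-CM curve $E_0$, the proportion $7/12$ holds under the $\fM_H(G)$-conjecture alone (Corollary~\ref{trivializing}).
\end{enumerate}
In particular, a positive proportion of elliptic curves have rank $1$ and a normalized $5$-adic regulator which is a unit (Corollary~\ref{regulator}).

Let us explain the idea. A $5$-Selmer element is represented by an integral model of a genus one curve of degree $5$. The group acting on these models is not simply connected, and the stabilizers in its simply connected cover are finite theta groups. A model therefore determines a lift of the Selmer element to the cohomology of a theta group. We show that such a lift expresses the height as a sum of \emph{local} functions of the model. Prescribing the height then amounts to imposing congruence conditions on the model.

Several ingredients are classical. The description of $p$-adic heights by a Bockstein map can be found in \cite{Sch85, How04, Nek06}. Their decomposition into local terms by canonical splittings is due to Mazur and J.~Tate \cite{MT83}. The link between theta groups and cup products goes back to Yu.~Zarhin \cite{Zar74}, and is central to the work of B.~Poonen and E.~Rains \cite{PR12}. C.~Wuthrich \cite{Wut04} studied the $p$-adic variation of the height of a marked section in a family. Bhargava and C.~Skinner \cite{BSk14} used congruence conditions on models to control the localization of Selmer elements at $5$.

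Our results fall short of what one expects. For $k=\Q$, Delaunay's heuristics and a uniformly distributed regulator suggest the proportion $\prod_{j\geq1}(1-p^{1-2j})$ for every $p$, which is about $0.79$ for $p=5$. We obtain only a lower bound, and we do not treat $p\geq7$, where no suitable parametrization of Selmer elements is available. Nor do we treat the base field $\Q(\mu_5)$ of \cite[Theorem~9.6]{KLR}, which would require twists of $E[5]$ by characters of order $4$.

The article is organized as follows. Notation is fixed in \S\ref{S:prelim}. The local formula for the height is proved in \S\ref{S:heights}, and its distribution is found in \S\ref{S:distribution}. In \S\ref{S:EC}, we relate heights to Euler characteristics. The main results are proved in \S\ref{S:varyE}. In \S\ref{S:varyF}, we add two short complements for a fixed curve: the density bound of \cite[Theorem~8.11]{KLR} is an equality, and \cite[Conjecture~8.6]{KLR} fails without a condition on root numbers.

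\section{Preliminaries}\label{S:prelim}

\subsection{}
Until \S\ref{S:varyF}, we take $p=5$. Every elliptic curve over $\Q$ has a unique equation $y^2=x^3+Ax+B$ with $A,B\in\Z$ such that no prime $\ell$ satisfies both $\ell^4\mid A$ and $\ell^6\mid B$. Write $\Delta$ for its discriminant. As in \cite{BS13}, we order curves by
\[
\height(E)=\max(4|A|^3,27B^2).
\]
(The constants $4$ and $27$ are omitted in \cite{KLR}.) Density and lower density are denoted by $\fd$ and $\underline{\fd}$.

A \emph{large family} is defined by conditions $(A,B)\in\Sigma_\ell$ for all primes $\ell$, and possibly by the sign of $\Delta$. Each $\Sigma_\ell$ is a closed subset of $\Z_\ell^2\setminus\{\Delta=0\}$ with boundary of measure $0$, and for large $\ell$ it contains all pairs with $\ell^2\nmid\Delta$. The density of a large family is the product of its local densities \cite{BS15}. We only consider large families of positive density.

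\subsection{}\label{local conditions}
Let $\cE_0$ be the set of curves $E_{/\Q}$ with the following properties.
\begin{enumerate}[(a)]
\item Over some extension of $\Q_5$ of degree at most $2$, the curve $E$ has good ordinary reduction, and the number of points of the reduction is prime to $5$.
\item The Tamagawa number $c_\ell(E/\Q)$ is prime to $5$ for every $\ell\neq5$.
\end{enumerate}
Let $E\in\cE_0$ and $V=E[5]$. Reduction at $5$ gives an exact sequence of $G_{\Q_5}$-modules
\[
0\to V^+\to V\to V^-\to0 .
\]
By (a), $H^0(\Q_5,V^-)=0$, and so $H^2(\Q_5,V^+)=0$ by duality. The line $V^+$ is ramified over the extension in (a). Hence $E(\Q_5)[5]=0$.

Let $L$ be a finite layer of the cyclotomic $\Z_5$-extension of $\Q_\ell$. If $\ell\neq5$, then $L/\Q_\ell$ is unramified and the Tamagawa number over $L$ is still prime to $5$. Thus the Kummer image of $E(L)/5$ consists of unramified classes. If $\ell=5$, the Kummer image maps to zero in $H^1(L,V^-)$. Indeed, this can be checked after an extension of degree at most $2$, where the group of points of the reduction is $5$-divisible. For $L=\Q_\ell$, comparing dimensions shows that the Kummer image is exactly $H^1_{\mathrm{ur}}(\Q_\ell,V)$ if $\ell\neq5$, and $H^1(\Q_5,V^+)$ if $\ell=5$.

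\subsection{}\label{extensions}
Let $k$ be $\Q$ or an imaginary quadratic field. A $5$-adic Lie extension $\Fin/k$ is \emph{admissible} if it contains $k_\cyc$, only finitely many primes ramify in it, and $G=\Gal(\Fin/k)$ has no element of order $5$. Set
\[
H=\Gal(\Fin/k_\cyc),\qquad \Gamma=G/H,\qquad \cX(E/\Fin)=\Sel_{5^\infty}(E/\Fin)^\vee .
\]
Iwasawa algebras are denoted by $\Lambda(\cdot)$, and $\Lambda(\Gamma)=\Z_5[[T]]$. For the definitions of the truncated Euler characteristic and the Akashi series, see \cite[\S\S3--4]{KLR}.

\begin{definition}
Let $\cE=\cE(\Fin/k)$ be the set of curves $E_{/\Q}$ such that
\begin{enumerate}[(i)]
\item $E$ has good ordinary reduction at $5$, and $5\nmid\#\widetilde{E}(\kappa_v)$ for the primes $v\mid5$ of $k$,
\item $5\nmid c_v(E/k)$ for all $v$,
\item $E(k_v)[5]=0$ for all $v\in\fM$.
\end{enumerate}
\end{definition}

Given (ii), condition (iii) says that $L_v(E,1)$ is a $5$-adic unit. So these are the conditions described in the introduction. They are open and closed away from $\Delta=0$, and they hold at a large prime $\ell$ whenever $\ell^2\nmid\Delta$. They can be met at every prime: take $a_5(E)=2$, and take additive reduction at $v\in\fM$. Hence $\cE$ is a large family of positive density. If $E\in\cE$, then $E\in\cE_0$. When $k$ is quadratic, the twist $E^k$ also lies in $\cE_0$.

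\section{Heights and Theta Groups}\label{S:heights}

Throughout this section, $E\in\cE_0$. We write $\mu_5$ additively. Cup products of classes with values in $V$ are formed with the Weil pairing $e$, and are symmetric on $H^1$. Local invariants of $5$-torsion Brauer classes are viewed in $\F_5$. The real place plays no role.

\subsection{}
Let $\chi:G_\Q\to\F_5$ be a character cutting out the first layer of $\Q_\cyc$. Put $R=\F_5[t]/(t^2)$, and let $V_R$ be $V\otimes R$ twisted by the character $1+t\chi$. Define $V_R^+$ in the same way. Call a class in $H^1(\Q_\ell,V_R)$ \emph{finite} if it is unramified (for $\ell\neq5$) or comes from $V_R^+$ (for $\ell=5$).

Let $x\in\Sel_5(E/\Q)$. At every $\ell$, it has a finite lift $\tilde{x}_\ell\in H^1(\Q_\ell,V_R)$. For $\ell\neq5$, this holds because $V_R^{I_\ell}\to V^{I_\ell}$ is surjective. For $\ell=5$, it holds because $H^2(\Q_5,V^+)=0$. The obstruction to lifting $x$ globally thus lies in $\Sha^2(\Q,V)$. This group is dual to $\Sha^1(\Q,V)$, which vanishes since the $5$-subgroups of $\GL_2(\F_5)$ are cyclic. Choose a global lift $\tilde{x}\in H^1(\Q,V_R)$, and write
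\[
\tilde{x}|_{G_{\Q_\ell}}=\tilde{x}_\ell+ty_\ell,\qquad y_\ell\in H^1(\Q_\ell,V).
\]

\begin{definition}
The \emph{cyclotomic height} of $x$ is
\[
q(x)=\sum_\ell\inv_\ell(y_\ell\cup x)\in\F_5 .
\]
\end{definition}

This is the Bockstein construction of the $5$-adic height, carried out modulo $5$. We shall use only the definition just given. The sum is finite, since $y_\ell$ is unramified for almost all $\ell$. Proposition~\ref{local formula} will show that it does not depend on the choices. It follows that $q(cx)=c^2q(x)$ for $c\in\F_5$, and that
\begin{equation}\label{liftable}
q(x)=0\quad\text{if $x$ has a global lift which is finite at every prime.}
\end{equation}

\subsection{}
Let $\Theta$ be the set $V\times\mu_5$, with the product Galois action and the group law
\[
(v,z)(v',z')=\left(v+v',\ z+z'+\tfrac12e(v,v')\right).
\]
A $1$-cocycle with values in $\Theta$ is a pair $(x,\varepsilon)$, where $x$ is a cocycle and $d\varepsilon=-\frac12x\cup x$. For any field $L\supseteq\Q$, the group $H^1(L,\mu_5)=L^\times/L^{\times5}$ acts transitively on each non-empty fibre of $H^1(L,\Theta)\to H^1(L,V)$. Every Selmer element lifts to $H^1(\Q,\Theta)$, because the Brauer class $x\cup x$ is locally trivial.

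Call a class in $H^1(\Q_\ell,\Theta)$ \emph{normalized} if it is trivial on inertia (for $\ell\neq5$) or comes from the subgroup $V^+\times\{0\}$ (for $\ell=5$).

\begin{lemma}\label{local term}
Suppose that $\xi\in H^1(\Q_\ell,\Theta)$ lifts a Kummer class. Then $\xi=a\cdot\xi^0$ for some $a\in H^1(\Q_\ell,\mu_5)$ and some normalized class $\xi^0$. The element
\[
h_\ell(\xi):=\inv_\ell(\chi\cup a)\in\F_5
\]
depends only on $\xi$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\neq5$. The Kummer class is represented by an unramified cocycle, with value $v\in V^{I_\ell}$ at Frobenius. The unramified cocycle with value $(v,0)$ is a normalized lift.

If $\xi^0$ and $b\cdot\xi^0$ are both normalized, then $b|_{I_\ell}$ lies in the image of the connecting map $V^{I_\ell}\to H^1(I_\ell,\mu_5)$. This map is zero, since $\Theta^{I_\ell}\to V^{I_\ell}$ is surjective. Thus $b$ is unramified. So is $\chi$, and hence $\chi\cup b=0$.

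For $\ell=5$, the Kummer class comes from a unique class in $H^1(\Q_5,V^+)$, so it has a unique normalized lift. The action of $H^1(\Q_5,\mu_5)$ on the fibre is free, because $H^0(\Q_5,V)=0$.
\end{proof}

By construction,
\begin{equation}\label{shift}
h_\ell(b\cdot\xi)=h_\ell(\xi)+\inv_\ell(\chi\cup b)\qquad\text{for } b\in\Q_\ell^\times/\Q_\ell^{\times5}.
\end{equation}

\begin{proposition}\label{local formula}
Let $x\in\Sel_5(E/\Q)$, and let $\xi\in H^1(\Q,\Theta)$ be any lift of $x$. Then
\[
q(x)=-2\sum_\ell h_\ell(\xi).
\]
\end{proposition}

\begin{proof}
Let $Z_R$ be $\mu_5\otimes R$ twisted by $(1+t\chi)^2$. The Weil pairing extends to an equivariant $R$-bilinear pairing $V_R\times V_R\to Z_R$. The formula above then makes $\Theta_R=V_R\times Z_R$ a group. Consider the central extension
\[
0\to tZ_R\to\Theta_R\to\Theta'\to1,\qquad \Theta'=V_R\times\mu_5,
\]
where $tZ_R\simeq\mu_5$. Its connecting map $\partial$ sends a cocycle $(\tilde{x},\varepsilon)$ of $\Theta'$ to the coefficient of $t$ in
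\[
d\varepsilon+\tfrac12\,\tilde{x}\cup\tilde{x}.
\]
Here $\varepsilon$ is regarded as a cochain with values in $Z_R$.

The subgroup $tV\times\mu_5$ is central in $\Theta'$, so we may multiply a cocycle by $(ty,a)$, where $y$ and $a$ are cocycles in $V$ and $\mu_5$. This changes $d\varepsilon$ by $2t\,\chi\cup a$, and changes $\frac12\tilde{x}\cup\tilde{x}$ by $\frac12t(y\cup x+x\cup y)$. Therefore, on cohomology classes,
\begin{equation}\label{obstruction}
\partial\big((ty,a)\cdot(\tilde{x},\varepsilon)\big)=\partial(\tilde{x},\varepsilon)+y\cup x+2\chi\cup a .
\end{equation}

Represent $\xi$ by $(x,\varepsilon)$, and represent the chosen global lift by a cocycle $\tilde{x}$ reducing to the cocycle $x$. We obtain a class $\xi'=(\tilde{x},\varepsilon)\in H^1(\Q,\Theta')$.

At a prime $\ell$, the construction in Lemma~\ref{local term} lifts the finite class $\tilde{x}_\ell$ to $H^1(\Q_\ell,\Theta_R)$. Let $\xi'_\ell$ be the image of this lift in $H^1(\Q_\ell,\Theta')$. Then $\partial\xi'_\ell=0$, and the image of $\xi'_\ell$ in $H^1(\Q_\ell,\Theta)$ is normalized. The classes $\xi'$ and $(ty_\ell,0)\cdot\xi'_\ell$ have the same image in $H^1(\Q_\ell,V_R)$. Hence
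\[
\xi'|_{G_{\Q_\ell}}=(ty_\ell,a_\ell)\cdot\xi'_\ell
\]
for some $a_\ell\in H^1(\Q_\ell,\mu_5)$. Projecting to $\Theta$ gives $h_\ell(\xi)=\inv_\ell(\chi\cup a_\ell)$. By \eqref{obstruction},
\[
\inv_\ell(\partial\xi')=\inv_\ell(y_\ell\cup x)+2h_\ell(\xi).
\]
The invariants of the global Brauer class $\partial\xi'$ sum to zero, and the result follows.
\end{proof}

\section{The Distribution of Heights}\label{S:distribution}

\subsection{}
We recall the parametrization used in \cite{BS13}, which rests on work of T.~Fisher \cite{Fis08}. Let $W$ be the space of $5\times5$ alternating matrices of linear forms in five variables. A pair $(g_1,g_2)\in\GL_5\times\GL_5$ acts by $w\mapsto g_1wg_1^{\mathrm{t}}$, together with the substitution $g_2$ in the variables. Set
\[
\bG=\{(g_1,g_2):(\det g_1)^2\det g_2=1\}\big/\{(\lambda,\lambda^{-2})\}.
\]
There are two basic invariants $A(w)$ and $B(w)$. If $\Delta(w)\neq0$, the $4\times4$ Pfaffians of $w$ define a genus one curve in $\mathbb{P}^4$ with Jacobian $E:y^2=x^3+A(w)x+B(w)$.

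Over an algebraically closed field of characteristic $0$, the elements with these invariants form a single orbit. The stabilizer is $E[5]$, acting on the curve by translations. The embedding of $E$ by $5\cdot O$ gives a Weierstrass model $w_0(A,B)$ with invariants $A,B$, whose coefficients lie in $\Z[1/30][A,B]$. The elements of $\Sel_5(E/\Q)$ correspond bijectively to the locally soluble $\bG(\Q)$-orbits with invariants $A,B$. Each such orbit meets $W(\Z)$, and the orbit of $w_0$ corresponds to $0$. An integral element with $\Delta\neq0$ is \emph{irreducible} if it is not in the rational orbit of $w_0$.

A $\bG(\Z)$-invariant function $\psi=\prod_\ell\psi_\ell$ on $W(\Z)$ is \emph{acceptable} if
\begin{itemize}
\item each $\psi_\ell:W(\Z_\ell)\to[0,1]$ is locally constant outside a closed set of measure $0$, and
\item for large $\ell$, we have $\psi_\ell(w)=1$ whenever $\ell^2\nmid\Delta(w)$.
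\end{itemize}
The subset of $W(\Z_\ell)$ on which $\ell^2\mid\Delta$ has measure $O(\ell^{-2})$.

\begin{theorem}[Bhargava--Shankar]\label{BS}
The following assertions hold.
\begin{enumerate}
\item Let $\psi$ be acceptable. The $\psi$-weighted number of irreducible $\bG(\Z)$-orbits of height less than $X$, with a given sign of $\Delta$, is
\[
\Big(C\prod_\ell\int_{W(\Z_\ell)}\psi_\ell+o(1)\Big)X^{5/6},
\]
where $C>0$ depends only on the sign.
\item Let $\cS$ be a large family. There is an acceptable $\varphi$ such that each $\varphi_\ell$ is $\bG(\Z_\ell)$-invariant and supported on the $\Q_\ell$-soluble elements with invariants in $\Sigma_\ell$, and which has the following property. For $E\in\cS$ with $E(\Q)[5]=0$ and $x\in\Sel_5(E/\Q)$, the values of $\varphi$ on the $\bG(\Z)$-orbits representing $x$ sum to $1$.
\item The average of $\#\Sel_5(E/\Q)$ over a large family is $6$.
\end{enumerate}
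\end{theorem}

\begin{proof}
See \cite[\S\S3--4]{BS13}.
\end{proof}

We also need a theorem of Fisher and M.~Sadek \cite{FS16}. Let $L$ be a finite extension of $\Q_\ell$. If $w,w'\in W(\mathcal{O}_L)$ have discriminants of valuation at most $1$, and $w=\gamma w'$ with $\gamma\in\bG(L)$, then $\gamma\in\bG(\mathcal{O}_L)$.

\subsection{}
The map $\widetilde{\bG}=\SL_5\times\SL_5\to\bG$ is an isogeny with kernel $\mu_5$. So the stabilizer of $w_0$ in $\widetilde{\bG}$ is a central extension of $V$ by $\mu_5$. Through $g_2$, it is the inverse image in $\SL_5$ of the group of translations $V\subset\mathrm{PGL}_5$. For a suitable identification of the centre with $\mu_5$, its commutator pairing is the Weil pairing.

The automorphism $[-1]$ of $E$ is induced by a rational matrix $\iota$. Conjugation by $\iota$ acts as $-1$ on $V$ and trivially on the centre. As the centre has odd order, each $v\in V$ has a unique lift $s(v)$ with $\iota s(v)\iota^{-1}=s(v)^{-1}$. This section is Galois-equivariant, and $s(v)s(v')$ differs from $s(v+v')$ by $\frac12e(v,v')$. We may therefore identify the stabilizer with $\Theta$.

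Let $L$ have characteristic $0$, and let $w\in W(L)$ with $\Delta(w)\neq0$. Write $w=gw_0$ with $g\in\widetilde{\bG}(\overline{L})$. The cocycle $\sigma\mapsto g^{-1}\sigma(g)$ defines a class
\[
[w]\in H^1(L,\Theta)
\]
which lifts the class of the orbit of $w$ in $H^1(L,V)$. Let $\nu:\bG(L)\to L^\times/L^{\times5}$ be the connecting map of the isogeny. It is a power of $\det g_1$ with exponent prime to $5$. Directly from the cocycle, we get
\begin{equation}\label{spinor}
[\gamma w]=\nu(\gamma)\cdot[w]\qquad\text{for }\gamma\in\bG(L).
\end{equation}

Lemma~\ref{local term} uses only the curve over $\Q_\ell$. Thus $h_\ell(w):=h_\ell([w])$ is defined for every soluble $w\in W(\Z_\ell)$ whose Jacobian satisfies the condition of \S\ref{local conditions} at $\ell$.

\begin{lemma}\label{properties}
The functions $h_\ell$ have the following properties.
\begin{enumerate}
\item They are locally constant and $\bG(\Z)$-invariant.
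\item If $\ell>5$ and $\ell^2\nmid\Delta(w)$, then $h_\ell(w)=0$.
\item There exists $\gamma\in\bG(\Z_5)$ such that $h_5(\gamma w)=h_5(w)+1$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the open set $\Delta\neq0$ of $W$, the groups $\Theta$ form a finite \'etale group scheme. The elements $g$ with $w=gw_0(A(w),B(w))$ form a torsor under it. By Krasner's lemma, the Galois modules $V$ and $\Theta$ and the class $[w]$ are locally constant in $w$. So is the line $V^+$ when $\ell=5$. Hence $h_\ell$ is locally constant. Invariance follows from \eqref{spinor}, since $\pm1$ are fifth powers.

(2) The class of $w$ in $H^1(\Q_\ell,V)$ is a Kummer class, so it is unramified. Thus $w=\gamma w_0$ with $\gamma\in\bG(L)$, for some finite unramified extension $L/\Q_\ell$. By the theorem of Fisher and Sadek, $\gamma\in\bG(\mathcal{O}_L)$. By \eqref{spinor}, the restriction of $[w]$ to $L$ is then the Kummer class of a unit. So $[w]$ is trivial on inertia, which means that it is normalized.

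(3) The image of $\bG(\Z_5)$ under $\nu$ contains all unit classes. As $\chi$ is ramified at $5$, there is a unit $b$ with $\inv_5(\chi\cup b)=1$. Choose $\gamma$ with $\nu(\gamma)=b$, and apply \eqref{shift} and \eqref{spinor}.
\end{proof}

\begin{theorem}\label{equidistribution}
Let $\cS\subseteq\cE_0$ be a large family and let $c\in\F_5$. As $E$ ranges over $\cS$, the average of
\[
\#\{x\in\Sel_5(E/\Q):x\neq0,\ q(x)=c\}
\]
exists and is equal to $1$.
\end{theorem}

\begin{proof}
We may include the local conditions defining $\cE_0$ among those defining $\cS$. Let $\varphi$ be as in Theorem~\ref{BS}(2). Let $N(X)$ be the number of pairs $(E,x)$ with $E\in\cS$, $\height(E)<X$ and $0\neq x\in\Sel_5(E/\Q)$. Let $N_c(X)$ count those with $q(x)=c$. For $b\in\F_5$, set
\[
\pi_\ell(b)=\int_{W(\Z_\ell)}\varphi_\ell\cdot\mathbf{1}_{h_\ell=b}\ \Big/\int_{W(\Z_\ell)}\varphi_\ell .
\]
This is a probability distribution on $\F_5$. By Lemma~\ref{properties}(2), we have $\pi_\ell(0)=1-O(\ell^{-2})$. The element $\gamma$ of Lemma~\ref{properties}(3) preserves both $\varphi_5$ and the measure. Hence $\pi_5$ is uniform.

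Fix $M\geq5$. Let $(b_\ell)$ be a sequence in $\F_5$ with $b_\ell=0$ for $\ell>M$. By Lemma~\ref{properties}(1) and (2), the function
\[
\psi=\prod_\ell\varphi_\ell\cdot\mathbf{1}_{h_\ell=b_\ell}
\]
is acceptable. Apply Theorem~\ref{BS}(1) to $\psi$ and to $\varphi$. The $\psi$-weighted number of irreducible orbits, with the signs of $\Delta$ allowed in $\cS$, is then
\[
\Big(\prod_\ell\pi_\ell(b_\ell)+o(1)\Big)N(X).
\]
By Proposition~\ref{local formula}, each orbit in the support of $\psi$ represents a Selmer element of height $-2\sum b_\ell$. Distinct sequences give disjoint supports. Summing over the sequences with $-2\sum b_\ell=c$, and using the uniformity of $\pi_5$, we obtain
\[
\liminf_{X\to\infty}\frac{N_c(X)}{N(X)}\geq\frac15\prod_{\ell>M}\pi_\ell(0).
\]
The right-hand side tends to $1/5$ as $M\to\infty$. Since the five ratios sum to $1$, each of them tends to $1/5$. The result now follows from Theorem~\ref{BS}(3).
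\end{proof}

\section{The Euler Characteristic}\label{S:EC}

\subsection{}
For $E\in\cE_0$, put $d(E)=\dim_{\F_5}\Sel_5(E/\Q)$. Since $E(\Q)[5]=0$, the Cassels--Tate pairing shows that $d(E)$ exceeds the corank of $\Sel_{5^\infty}(E/\Q)$ by a non-negative even integer. By the parity theorem \cite{DD10}, the root number of $E$ is $(-1)^{d(E)}$.

\begin{definition}
A curve $E\in\cE_0$ is \emph{regular} if $d(E)\leq1$ and $q(x)\neq0$ for every non-zero $x\in\Sel_5(E/\Q)$.
\end{definition}

\begin{proposition}\label{cyclotomic}
If $E$ is regular, then
\[
\Sel_{5^\infty}(E/\Q_\cyc)=\Sel_{5^\infty}(E/\Q)\simeq(\Q_5/\Z_5)^{d(E)}.
\]
\end{proposition}

\begin{proof}
We have $E(\Q_\cyc)[5]=0$. So $S=\Sel_{5^\infty}(E/\Q_\cyc)[5]$ is the subgroup of $H^1(\Q_\cyc,V)$ defined by the Kummer conditions. Let $C$ be the module of continuous functions $\Gamma\to\F_5$. Shapiro's lemma and the vanishing of $H^0$ give
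\[
H^1(\Q_\cyc,V)[T^j]=H^1(\Q,V\otimes C[T^j]).
\]
For $j=1,2$, the coefficient modules are $V$ and $V_R$. Multiplication by $T$ corresponds to the reduction map $V_R\to V$.

Let $s\in S[T^j]$. We use the description of the Kummer conditions in \S\ref{local conditions}. At $\ell\neq5$, the class $s$ is unramified, because $\Q_\cyc/\Q$ is unramified there. At $5$, its image in $H^1(\Q_5,V^-\otimes C)$ is zero. The group $H^1(\Q_5,V^-\otimes C[T^j])$ injects into this one, since $H^0(\Q_5,V^-)=0$. It follows that $S[T]=\Sel_5(E/\Q)$, and that every element of $S[T^2]$ is finite at all primes.

By \eqref{liftable}, every element of $T\cdot S[T^2]$ has height $0$. Regularity gives $S[T^2]=S[T]$. As each element of $S$ is killed by a power of $T$, we conclude that $S=\Sel_5(E/\Q)$.

This settles the case $d(E)=0$. If $d(E)=1$, then $\Sel_{5^\infty}(E/\Q)\simeq\Q_5/\Z_5$. It embeds in a $5$-primary group whose $5$-torsion has order $5$, so the embedding is surjective.
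\end{proof}

\subsection{}
We now pass to $\Fin$. Consider the following two cases.
\begin{enumerate}[(A)]
\item $\Fin/k$ is admissible and $G$ is pro-$5$.
\item $k=\Q$ and $\Fin=\Q(\mu_{5^\infty},m^{1/5^\infty})$ for an integer $m>1$.
\end{enumerate}
The next proof is the usual descent argument, compare \cite{CSS03, HV03}. We include it to make clear that no conjecture is needed.

\begin{proposition}\label{descent}
Assume (A) or (B). Let $E\in\cE$, and suppose that $\Sel_{5^\infty}(E/k_\cyc)\simeq(\Q_5/\Z_5)^r$ with trivial action of $\Gamma$. Then
\[
\Sel_{5^\infty}(E/\Fin)^H=\Sel_{5^\infty}(E/k_\cyc),\qquad H^i\big(H,\Sel_{5^\infty}(E/\Fin)\big)=0\quad(i\geq1).
\]
In particular, the Akashi series is $T^r$ up to a unit, and $\chi_t(G,E,5)=1$. In case (A), the $\Lambda(H)$-module $\cX(E/\Fin)$ is free of rank $r$.
\end{proposition}

\begin{proof}
In both cases, $\Fin(\mu_5)/k(\mu_5)$ is pro-$5$, and the residue extensions of $\Fin/k$ above $5$ are pro-$5$. So the reduction of $E$ has no $5$-torsion over these residue fields. Also $E(\Fin)[5]=0$. In case (A), this follows from $E(k)[5]=0$. In case (B), both $V^+$ and $V^-$ are non-trivial over $\Q_5(\mu_5)$, so that $E(\Q(\mu_5))[5]=0$.

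Let $\Sigma$ consist of the primes above $5$, the bad primes and the primes ramified in $\Fin$. For $L=k_\cyc$ or $\Fin$, the Selmer group is the kernel of
\[
\lambda_L:\ A(L):=H^1(k_\Sigma/L,E[5^\infty])\longrightarrow J(L):=\bigoplus_{v\in\Sigma}J_v(E/L),
\]
with the usual local terms. Since the Selmer group over $k_\cyc$ is cotorsion and $E(k_\cyc)[5^\infty]$ is finite, $\lambda_{k_\cyc}$ is surjective and $H^2(k_\Sigma/k_\cyc,E[5^\infty])=0$, see \cite[Theorem~7.2]{HV03}. The Hochschild--Serre spectral sequence therefore gives
\[
A(\Fin)^H=A(k_\cyc),\qquad H^1(H,A(\Fin))=0 .
\]

We claim that $J(k_\cyc)\to J(\Fin)^H$ is an isomorphism. Let $w$ be a prime of $\Fin$ above $v\in\Sigma$.
\begin{itemize}
\item If $v\mid5$, the local terms are $H^1$ with coefficients in $\widetilde{E}[5^\infty]$, by \cite{CG96}. This module has no non-zero invariants over $\mathcal{F}_{\infty,w}$, so inflation--restriction gives the claim at $v$.
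\item If $v\nmid5$ and $v\notin\fM$, then $v$ is unramified in $\Fin$. Hence $H_w$ has order prime to $5$.
\item If $v\in\fM$, then $J_v(E/k_\cyc)=0$, because $E(k_v)[5]=0$. The $H_w$-invariants of the local term over $\Fin$ thus embed in $H^2(H_w,E(\mathcal{F}_{\infty,w})[5^\infty])$. In case (A), the coefficients vanish. In case (B), we have $\mathrm{cd}_5H_w\leq1$.
\end{itemize}
This proves the claim. Consequently $A(\Fin)^H\to J(\Fin)^H$ is surjective, with kernel $\Sel_{5^\infty}(E/k_\cyc)$. Taking $H$-cohomology of
\[
0\to\Sel_{5^\infty}(E/\Fin)\to A(\Fin)\to\operatorname{im}\lambda_{\Fin}\to0
\]
now gives the assertions in degrees $0$ and $1$.

In case (B), the higher groups vanish since $\mathrm{cd}_5H=1$. In case (A), Nakayama's lemma gives a surjection $\Lambda(H)^r\to\cX(E/\Fin)$ which is bijective on $H$-coinvariants. As $H_1(H,\cX(E/\Fin))=0$, its kernel has trivial coinvariants, and so is zero. Thus $\cX(E/\Fin)$ is free, and the higher groups vanish again.

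It follows that $H^i(G,\Sel_{5^\infty}(E/\Fin))=H^i(\Gamma,(\Q_5/\Z_5)^r)$. The natural map from $H^0$ to $H^1$ is the identity, whence $\chi_t(G,E,5)=1$.
\end{proof}

\section{Results for fixed $\Fin$ as $E_{/\Q}$ varies}\label{S:varyE}

\subsection{}
When $k$ is imaginary quadratic, let $\cE^{\pm}$ be the set of curves in $\cE$ with root number $\pm1$ over $k$. The following is our main result.

\begin{theorem}\label{main}
Assume (A) or (B). Let $\cE'$ be the set of $E\in\cE$ for which
\[
\Sel_{5^\infty}(E/k_\cyc)=\Sel_{5^\infty}(E/k)\simeq(\Q_5/\Z_5)^r\quad\text{for some }r\leq[k:\Q].
\]
For every $E\in\cE'$, we have $\chi_t(G,E,5)=1$ and the Akashi series is $T^r$ up to a unit. In case (A), moreover, $\cX(E/\Fin)\simeq\Lambda(H)^r$. The following estimates hold.
\begin{enumerate}
\item If $k=\Q$, then $\underline{\fd}(\cE')\geq\frac{7}{12}\,\fd(\cE)$.
\item If $k$ is imaginary quadratic, then $\cE^+$ and $\cE^-$ have positive densities, and
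\[
\underline{\fd}(\cE'\cap\cE^\pm)\geq\tfrac14\,\fd(\cE^\pm).
\]
For the curves in $\cE'\cap\cE^-$, we have $r=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions about $\Fin$ are contained in Proposition~\ref{descent}. For $E\in\cE_0$, let $n_0(E)$ be the number of non-zero Selmer elements of height $0$, and let $n_1(E)$ be the number of those of non-zero height. Then $4\mid n_0$ and $n_0+n_1=5^{d(E)}-1$. By Theorem~\ref{equidistribution}, the averages of $n_0$ and $n_1$ over any large family in $\cE_0$ are $1$ and $4$.

(1) If $E$ is not regular, then $n_0\geq4$ or $n_1\geq24$. The upper density of such curves relative to $\cE$ is therefore at most the average of $n_0/4+n_1/24$. This average is
\[
\frac14+\frac16=\frac5{12}.
\]
Regular curves in $\cE$ lie in $\cE'$ by Proposition~\ref{cyclotomic}.

(2) The Selmer group of $E$ over $k$ or $k_\cyc$ is the direct sum of those of $E$ and $E^k$ over $\Q$ or $\Q_\cyc$. So it suffices to count the curves for which $E$ and $E^k$ are both regular.

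We first separate the signs. Let $\chi_k$ be the character of $k$, and take $M$ larger than $5$ and its conductor. The curves with $\ell^2\mid\Delta$ for some $\ell>M$ have density tending to $0$ as $M\to\infty$. For the other curves, the primes $\ell>M$ contribute
\[
\chi_k\Big(|\Delta|\prod_{\ell\leq M}\ell^{-v_\ell(\Delta)}\Big)
\]
to the product of the root numbers of $E$ and $E^k$. Hence, once the sign of $\Delta$ is fixed, the root number over $k$ is a locally constant function of $(A,B)$ in $\prod_{\ell\leq M}(\Z_\ell^2\setminus\{\Delta=0\})$. The same holds for $\height(E^k)/\height(E)$.

Thus, outside a set of arbitrarily small density, $\cE$ is a finite disjoint union of large families $\cS$ on which both quantities are constant. In particular, $\cE^\pm$ have densities. These are positive: as $\chi_k$ is odd, changing the sign of $\Delta$ while keeping the congruence conditions reverses the root number.

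Fix such a family $\cS$. Its twists by $k$ form a large family in $\cE_0$, ordered in the same way. Put $m_i=n_i(E)+n_i(E^k)$. The averages of $m_0$ and $m_1$ over $\cS$ are $2$ and $8$. Let $\beta(E)$ be $0$ if both $E$ and $E^k$ are regular, and $1$ otherwise.

Suppose that the root number over $k$ is $-1$. Then $d(E)$ and $d(E^k)$ have opposite parities, so $m_0+m_1\geq4$. If $\beta=1$, then either $m_0\geq4$ or $m_0+m_1\geq28$. Hence
\[
\beta\leq\frac{m_0}{4}+\frac{m_0+m_1-4}{24},
\]
and the right-hand side has average $\frac12+\frac14=\frac34$.

Suppose that the root number is $+1$, so that the parities agree. If $\beta=1$, there are two possibilities. Either one of the dimensions is at least $2$, and $m_0+m_1\geq24$; or both are $1$, and then $m_0\geq4$ and $m_0+m_1=8$. Hence
\[
\beta\leq\frac{5m_0+m_1}{24},
\]
and the right-hand side again has average $\frac34$.

Summing over the families $\cS$ proves the estimate. For root number $-1$, the corank $r\leq2$ is odd, so it equals $1$.
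\end{proof}

\subsection{}
We now pass from Selmer coranks to ranks. A.~Burungale, F.~Castella and Skinner \cite[\S1.2]{BCS} prove the following. If $p>3$ is a good ordinary prime, $E[p]$ is irreducible and $\Sel_{p^\infty}(E/\Q)$ has corank $1$, then $E$ has analytic rank $1$. By Gross--Zagier and Kolyvagin, it then has rank $1$ and finite $\Sha$. The module $E[5]$ is irreducible outside a set of density $0$, see \cite{Duk97}.

So if $5$ is unramified in $k$, almost all the curves counted in the proof of Theorem~\ref{main} satisfy
\begin{equation}\label{rank}
r=\rank_\Z E(k),\qquad\Sha(E/k)[5^\infty]=0 .
\end{equation}

\begin{corollary}\label{regulator}
A positive proportion of elliptic curves $E_{/\Q}$ have good ordinary reduction at $5$ and satisfy
\[
\rank_\Z E(\Q)=1,\qquad\Sha(E/\Q)[5]=0,\qquad\mathcal{R}_5(E/\Q)\in\Z_5^\times .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(2) to $k=\Q(i)$, $\Fin=k_\cyc$ and the sign $-1$. One of $E$ and $E^k$ is regular of rank $1$, and these two curves have the same height. By Proposition~\ref{cyclotomic}, the characteristic series of that curve is $T$ up to a unit. The theorem of P.~Schneider \cite{Sch85} then shows that its regulator is non-zero, and that \eqref{formula} for the cyclotomic tower is a unit. All the factors other than the regulator are units, so the regulator is one too.
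\end{proof}

\begin{corollary}\label{trivializing}
Let $E_0$ be a non-CM curve over $\Q$, and take $k=\Q$ and $\Fin=\Q(E_0[5^\infty])$. Assume the $\fM_H(G)$-conjecture for the curves in $\cE$. Then $\chi_t(G,E,5)=1$ on a subset of $\cE$ of lower density at least $\frac7{12}\fd(\cE)$.
\end{corollary}

\begin{proof}
The count of regular curves in the proof of Theorem~\ref{main}(1) applies to any large family in $\cE_0$. For these curves, $\chi_t(\Gamma,E,5)=1$, and almost all of them satisfy \eqref{rank}. The Lie algebra of $H$ is reductive. So the formula of S.~Zerbes \cite{Zer09} (see \cite[Theorem~4.9]{KLR}) applies, and gives
\[
\chi_t(G,E,5)=\chi_t(\Gamma,E,5)\prod_{v\in\fM}|L_v(E,1)|_5=1.\qedhere
\]
\end{proof}

\begin{corollary}\label{growth}
Let $\Fin$ be the $\Z_5^2$-extension of an imaginary quadratic field $k$, and let $k_{\mathrm{ac}}$ be its anticyclotomic $\Z_5$-extension. For at least a quarter of the curves in $\cE^-$, there is an isomorphism of $\Lambda(G)$-modules
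\[
\cX(E/\Fin)\simeq\Lambda(\Gal(k_{\mathrm{ac}}/k)).
\]
For these curves, the Selmer corank is exactly $5^n$ at the $n$-th layer of $k_{\mathrm{ac}}$, and it is bounded in every other $\Z_5$-extension of $k$.
\end{corollary}

\begin{proof}
Let $E\in\cE'\cap\cE^-$. We have $G=H\times\Gal(\Fin/k_{\mathrm{ac}})$ and $\cX(E/\Fin)\simeq\Lambda(H)$. A generator of the second factor acts by some $u\in\Lambda(H)^\times$. Restriction maps on Selmer groups are injective, because $E(\Fin)[5]=0$. Hence $\cX(E/k_{\mathrm{ac}})$ is a quotient of $\Lambda(H)/(u-1)$.

The Selmer corank over $k$ is odd, $E(k)[5]=0$, and the Tamagawa numbers are prime to $5$. Under these conditions, $\cX(E/k_{\mathrm{ac}})$ is not torsion, by a theorem of J.~Nekov\'a\v{r} in the form given by Mazur and K.~Rubin \cite{MR05}. Therefore $u=1$ and $\cX(E/k_{\mathrm{ac}})=\cX(E/\Fin)$. Mazur's control theorem gives the corank $5^n$.

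For any other $\Z_5$-extension $k'$, the group $\Gal(\Fin/k')$ has open image in $\Gal(k_{\mathrm{ac}}/k)$. Its coinvariants on $\cX(E/\Fin)$ are therefore finitely generated over $\Z_5$, and they surject onto $\cX(E/k')$.
\end{proof}

\section{Results for fixed $E_{/\Q}$ and $p$ as $\Fin$ varies}\label{S:varyF}

In this section, $p\geq5$ is any prime of good ordinary reduction. Both statements below follow quickly from known results.

\subsection{}
Let $F=\Q(\mu_p)$ and $G_{E,p}=\Gal(\Q(E[p])/\Q)$. Let $H_{E,p}$ be the set of elements of $G_{E,p}$ with no eigenvalue in the group generated by their determinant. For a prime $m$, put $\Fin^{(m)}=\Q(\mu_{p^\infty},m^{1/p^\infty})$.

\begin{proposition}
Suppose that $\Sel_{p^\infty}(E/F)$ is finite and that the Euler characteristic of $\Sel_{p^\infty}(E/F_\cyc)$ is $1$. Then the primes $m$ with $\Sel_{p^\infty}(E/\Fin^{(m)})=0$ have density exactly $\#H_{E,p}/\#G_{E,p}$. For $G_{E,p}=\GL_2(\F_p)$, this ratio has lower limit exactly $5/8$ as $p\to\infty$.
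\end{proposition}

Thus the bounds of \cite[Theorem~8.11 and Remark~8.12]{KLR} cannot be increased, and the $\fM_H(G)$-conjecture need not be assumed there.

\begin{proof}
The characteristic series over $F_\cyc$ is a unit. Let $m\neq p$ be a good prime. By a theorem of Y.~Hachimori and O.~Venjakob \cite[Theorem~3.1]{HV03}, the dual Selmer group over $\Fin^{(m)}$ is finitely generated and torsion-free over the Iwasawa algebra of $\Gal(\Fin^{(m)}/F_\cyc)$. Its rank is twice the number of primes $w\mid m$ of $F_\cyc$ with $E(F_{\cyc,w})[p]\neq0$. So it vanishes if and only if the Frobenius at $m$ lies in $H_{E,p}$. The Chebotarev density theorem gives the first assertion.

For the full group, the count in \cite[Appendix~A]{KLR} shows that the ratio is
\[
1-\frac12\prod_{\ell^n\|p-1}\frac{1+\ell^{-2n-1}}{1+\ell^{-1}}+O(1/p).
\]
The product is at most $3/4$. For large $z$, Linnik's theorem provides a prime $p\equiv-1$ modulo $2\prod_{\ell\leq z}\ell$ with $\log p\ll z$. The odd prime factors of $p-1$ then exceed $z$, and there are $O(z/\log z)$ of them. For these $p$, the product tends to $3/4$.
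\end{proof}

\subsection{}
The last result shows that odd rank cannot always be avoided in $\Z_p^2$-extensions. It contradicts \cite[Conjecture~8.6]{KLR}, where the hypotheses are taken to be those imposed on $(E,p)$ in \cite[Theorem~8.2]{KLR}.

\begin{proposition}
There is a curve $E_{/\Q}$ of rank $0$, with good reduction at $2$ and $3$, such that the following holds for a set of primes $p$ of density $1$. The reduction at $p$ is good ordinary, $E(\Q)[p]=0$, and the Euler characteristic over $\Q_\cyc$ is $1$. Nevertheless, the Selmer group is infinite over the $\Z_p^2$-extension of every imaginary quadratic field.
\end{proposition}

\begin{proof}
The curve $E_1:y^2+y=x^3+x^2-12x-17$ has discriminant $37^3$ and $j$-invariant $2^{12}$, so it has no CM. It acquires good reduction over a totally ramified cyclic quartic extension of $\Q_{37}$. Thus its local representation at each finite prime is a principal series $\pi(\eta,\eta^{-1})$, with root number $\eta(-1)$.

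At $37$, the character $\eta$ has order $4$ on units, and $\eta(-1)=-1$ since $37\equiv5\pmod 8$. The global root number is therefore $+1$. Twisting by a quadratic character $\psi$ multiplies it by $\prod_\ell\psi_\ell(-1)=\psi_\infty(-1)$.

By \cite{FH95}, there is a positive discriminant prime to $6$ for which the corresponding twist $E$ of $E_1$ has $L(E,1)\neq0$. Then $E(\Q)$ and $\Sha(E/\Q)$ are finite. The stated conditions on $p$ hold for a set of primes of density $1$, by \cite[Proposition~5.1]{Gre99}.

For every imaginary quadratic field $k$, the curve $E^k$ has root number $-1$. Hence $\Sel_{p^\infty}(E/k)$ is infinite by \cite{DD10}. Since $E$ has no CM, its $p$-primary torsion over the $\Z_p^2$-extension is finite. So restriction to that extension has finite kernel.
\end{proof}

\end{document}
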